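\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\HFL}{HFL}
\DeclareMathOperator{\CFL}{CFL}
\DeclareMathOperator{\HL}{HL}
\DeclareMathOperator{\rank}{rank}
\newcommand{\hHFL}{\widehat{\HFL}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
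\newcommand{\one}{\mathbf{1}}

\title[Lattice and hat Floer homologies of algebraic links]{Lattice homology and the hat version of Heegaard Floer homology of algebraic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the hat version of the Heegaard Floer homology of every algebraic link. More generally, we treat every quotient of the full link Floer complex by a nonempty set of variables. The main result identifies (a) this Floer homology, (b) a lattice homology of the Hilbert function, and (c) a free group whose basis is read off from the resolution graph without cancellation. For the hat version they also agree with (d) the compactly supported cohomology of a real blow-up of a local hyperplane arrangement. For a link with $r$ components the hat version has rank at most $\binom{2r-2}{r-1}$ in each Alexander grading, and this bound is attained for every $r$.
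\end{abstract}

\maketitle

\section{Introduction}

Many invariants of the link of a plane curve singularity can be read from the local ring. Campillo, Delgado and Gusein-Zade \cite{CDG} expressed the coefficients of the Alexander polynomial as Euler characteristics of spaces of functions with prescribed orders along the branches. These spaces are complements of hyperplane arrangements, and Gorsky and N\'emethi \cite{GN} proved that their cohomology is the link Floer homology $\HFL^-$. They also showed that the motivic Poincar\'e series gives its Poincar\'e polynomial, and that its rank is at most $2^{r-1}$ in each Alexander grading. In this paper we {\it extend their identification and their computation to the hat version $\hHFL$ of all algebraic links, and find the optimal rank bound}.

The hat version involves the operators $U_i$, which connect different Alexander gradings and were left aside in \cite{GN}. It was known for $L$--space knots \cite{OS} and for $L$--space links with two components \cite{Liu}. Gorsky and Hom \cite{GH} computed it for cables of $L$--space knots, proving a conjecture of Licata \cite{Lic}. The strongest general result is due to Borodzik, Liu and Zemke \cite{BLZ}: the full link Floer complex of an algebraic link is a free resolution of its homology. The same holds for all $L$--space links with two components \cite{CZZ}, but fails for the Borromean rings \cite{HSZ}. The theorem of \cite{BLZ} leaves a free resolution to be computed for each link; this is carried out there for $T(3,3)$ and $T(4,4)$.

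We find the generators of this resolution for all algebraic links. The Orlik--Solomon method of \cite{GN} uses only the matroid properties of the Hilbert function, and these do not suffice here (Remark \ref{rem:nonplanar}). Instead we eliminate the vertices of the resolution graph one at a time. At each stage the complex is a direct sum of elementary pieces with at most four generators, which we call blocks. The main point is that every block stays monotone, and this follows from the structure of plane blow-ups.

The following graded groups are identified in each Alexander grading:
\begin{itemize}
\item[(a)] the homology of the link Floer complex with any nonempty set of variables put equal to zero;
\item[(b)] a lattice homology of the Hilbert function;
\item[(c)] the free group on an explicit set obtained from the blocks at the root of the graph;
\item[(d)] when all the variables $V_i$ are zero, the compactly supported cohomology of a real blow-up of a local arrangement.
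\end{itemize}
The groups (b)--(d) are free over $\BZ$, and the comparison with (a) is over $\BF=\BZ/2$. We obtain the generators of the minimal model of the full complex with their gradings. We do not write down its differential.

Section \ref{s:HF} reduces (a) to (b), using \cite{GN,BLZ}. Section \ref{s:Hil} relates the Hilbert function to the resolution graph. Sections \ref{s:lat} and \ref{s:arr} identify (b) with (c) and (d). Section \ref{s:alg} proves the rank bound, and section \ref{s:ex} contains examples.

\subsection{Notation}
Let $C=\bigcup_{i\in K_0}C_i$, $K_0=\{1,\dots,r\}$, be a reduced plane curve germ with link $L$ and normalizations $\gamma_i$. For $v\in\BZ^r$ let $J(v)\subset\Oo=\Oo_{\BC^2,0}$ be the ideal of functions of order at least $v_i$ along every $C_i$. The Hilbert function is $h(v)=\dim\Oo/J(v)$. We write $e_K=\sum_{i\in K}e_i$ and $e=e_{K_0}$. For $f:\BZ\to\BZ$ put $\Delta f(x)=f(x+1)-f(x)$. The indicator of an interval $I\subset\BZ$ is $\one_I$, and $x_+=\max(x,0)$.

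\subsection{The lattice homology}
Fix $v\in\BZ^r$ and subsets $A,B\subset K_0$. For $A'\subset A$ and $B'\subset B$ put
$$\omega(A',B')=h(v-e_{A'}+e_{B'})+|A'|.$$
This weight is non-decreasing in both arguments. Let $\Ll^m_{A,B}(v)$ be the free $\BZ$--module on the pairs with $\omega(A',B')\le m$, graded by $|A'|+|B'|$. Its differential is the simplicial boundary on subsets of $A\sqcup B$. Set
$$\HL_{A,B}^{j,m}(v)=H_j(\Ll^m_{A,B}(v)).$$
For $(A,B)=(\emptyset,K_0)$ this is the local lattice homology of \cite{GN}.

\subsection{The resolution graph and its blocks}\label{ss:rule}
A {\it block} is a triple $(f,\Ii,j)$. Here $j\in\BZ$, and $\Ii$ is a list of intervals of one of three kinds:
\begin{itemize}
\item {\it plain}: $\Ii$ is empty, and we put $a=-\infty$, $b=\infty$;
\item {\it single}: $\Ii$ consists of one nonempty interval $[a,b]\ne\BZ$, possibly a ray;
\item {\it double}: $\Ii$ consists of $[a,\infty)$ and $(-\infty,b]$, with finite $a\le b+1$.
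\end{itemize}
The function $f$ is integer valued and defined on the {\it window} $W=[a-1,b+1]$. A double block with $a=b+1$ is called {\it vertical}. We use two operations.

\smallskip
\noindent{\bf Product.} Given blocks $(f_k,\Ii_k,j_k)$, let $a$ be the largest of their left endpoints and $b$ the smallest of their right endpoints. If $a>b+1$ the product is empty. If all factors are plain, it is the plain block $(\sum f_k,\emptyset,\sum j_k)$. Otherwise consider the combined list $\bigsqcup\Ii_k$. If $[a,b]$ occurs in it, remove one copy and let $\Ii$ be single. If not, remove one interval beginning at $a$ and one ending at $b$, and let $\Ii$ be double. In both cases $\Ii$ has endpoints $a,b$. The product is the list of blocks
$$\Big(\sum f_k+\sum_{I\in S}\one_I,\ \Ii,\ \sum j_k+|S|\Big),$$
where $S$ runs over the sublists of the remaining intervals. It does not depend on the choices.

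\smallskip
\noindent{\bf Transform.} Put $\alpha=\Delta f(a-1)$ and $\beta=\Delta f(b)$, with $\alpha=-\infty$ or $\beta=\infty$ at an infinite end. Put
$$f^\flat(y)=\min_{x\in W}\,(f(x)-xy),\qquad f^\sharp(y)=\max_{x\in W}\,(f(x)-xy).$$
If $\alpha<\beta$, the transform has function $f^\flat$, endpoints $\alpha+1,\beta-1$ and degree $j$. It is of the same kind as the given block, except that it is vertical when $\beta=\alpha+1$. If $\alpha\ge\beta$, the transform is the single block $(f^\sharp,\{[\beta,\alpha]\},j+1)$.

\smallskip
Take an embedded resolution of $C$ by at least one point blow-up. Root its dual graph $\Gamma$ at the first exceptional curve $o$. The branch $C_i$ gives an arrow at a vertex $\sigma(i)$. Put $n_\sigma=-E_\sigma^2$ and
$$\chi_\sigma(x)=n_\sigma\binom x2+x .$$
To the $i$-th arrow assign the block with function $(v_i-x)_+$ and degree $0$. It is plain if $i\notin A\cup B$. Otherwise it is single, with interval $[v_i,\infty)$, $(-\infty,v_i]$ or $[v_i,v_i]$, according as $i$ lies in $A$ only, in $B$ only, or in both.

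Define lists $\Bb_\sigma$ from the leaves to the root. Form all products of the plain block $(\chi_\sigma,\emptyset,0)$, the blocks of the arrows at $\sigma$, and one block of $\Bb_{\sigma'}$ for each child $\sigma'$ of $\sigma$. Then $\Bb_\sigma$ is the list of transforms of the resulting blocks.

\begin{theorem}\label{thm:basis}
The lists $\Bb_\sigma$ are well defined. If $A\cup B\neq\emptyset$, all groups $\HL^{j,m}_{A,B}(v)$ are free, and
$$P_{A,B,v}(q,u):=\sum_{j,m}q^mu^j\rank\HL_{A,B}^{j,m}(v)=\sum_{\substack{(f,\Ii,j)\in\Bb_o\\ a\le0\le b}}q^{f(0)}u^j(1+qu)^{|\Ii|-1}.$$
\end{theorem}

The formula has no signs, and no homology remains to be computed. The list $\Bb_o$ has at most $4^{r-1}$ members, whatever the size of $\Gamma$.

The proof applies N\'emethi's lattice construction \cite{N} one variable at a time. We draw blocks as paths in a punctured plane. This idea comes from the immersed curves of Hanselman, Rasmussen and Watson \cite{HRW}, and our product is modelled on the merge operation for graph manifolds \cite{Han,HW}. No result of bordered Floer theory is used beyond what enters \cite{BLZ}.

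\subsection{The real blow-ups of local arrangements}
Let $\Jj=J(v-e_A)/J(v+e)$. For $f\in\Jj$ let $\xi_i$ and $\eta_i$ be the coefficients of $t^{v_i-1}$ and $t^{v_i}$ in $f(\gamma_i(t))$. Let $\widetilde Y\subset\Jj\times(S^1)^A$ be the set of pairs $(f,\theta)$ such that
\begin{itemize}
\item $\eta_i\ne0$ for $i\notin A$;
\item $\xi_i\in\BR_{\ge0}\theta_i$ for $i\in A$, and $\eta_i\notin\BR_{\ge0}\theta_i$ if moreover $\xi_i=0$.
\end{itemize}
Put $Y_A(v)=\widetilde Y/\BC^*$, where $\lambda$ sends $(f,\theta)$ to $(\lambda f,\lambda\theta/|\lambda|)$. Thus we take a real oriented blow-up along each $\{\xi_i=0\}$ and delete one normal direction. The space $Y_\emptyset(v)$ is the projectivized arrangement complement of \cite{GN}.

\begin{theorem}\label{thm:geom}
For all $A$, $v$ and $k$,
$$H_c^{\,k+2h(v+e)+|A|-2}(Y_A(v);\BZ)\ \cong\bigoplus_{j-2m=k}\HL_{A,K_0}^{j,m}(v).$$
\end{theorem}

\subsection{Heegaard Floer link homology}
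Let $\CFL(L)$ be the full link Floer complex over $R=\BF[U_1,V_1,\dots,U_r,V_r]$, with gradings normalized as in \cite{GN}. Let $\HFL_{A,B}(L,v)$ be the homology of
$$\CFL(L)/(U_i,\ i\in A;\ V_i,\ i\in B)$$
in Alexander grading $v$. Thus $\HFL^-=\HFL_{\emptyset,K_0}$ and $\hHFL=\HFL_{K_0,K_0}$.

\begin{theorem}\label{thm:main}
Let $L$ be an algebraic link with $r$ components, and let $v\in\BZ^r$.
\begin{itemize}
\item[(a)] If $A\cup B\ne\emptyset$, the Poincar\'e polynomial of $\HFL_{A,B}(L,v)$ for the Maslov grading is $P_{A,B,v}(t^{-2},t)$.
\item[(b)] The part of $\HFL_{A,K_0}(L,v)$ in Maslov grading $k$ is isomorphic to
$$H_c^{\,k+2h(v+e)+|A|-2}(Y_A(v);\BF).$$
\item[(c)] Put $d=h(v+e)-h(v-e)$. Then
$$\rank\hHFL(L,v)\le\binom{2r-2}{d-1}\le\binom{2r-2}{r-1}.$$
For every $r$ and every $1\le d\le 2r-1$, the first inequality is an equality for the union of $r$ ordinary cusps with distinct tangents and $v=(2d-1)e$.
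\end{itemize}
\end{theorem}

For $A=\emptyset$, part (b) and Poincar\'e duality give back the isomorphism of \cite{GN}. Two features of that case do not persist. By (c), the bound $2^{r-1}$ fails for $\hHFL$ for all $r\ge3$. By \ref{ss:cancel}, the coefficients of the reduced motivic Poincar\'e series need not be the ranks of $\hHFL$, even up to sign.

\section{Heegaard Floer link homology}\label{s:HF}

\subsection{Review of the full complex}
The variable $U_i$ raises $v$ by $e_i$ and has Maslov degree $-2$. The variable $V_i$ lowers $v$ by $e_i$ and has Maslov degree $0$. Algebraic links are plumbed $L$--space links \cite{GN2}. Our only input from Floer theory is the following.

\begin{theorem}[{\cite[\S\S2.2, 6.1]{GN}, \cite[Theorem 1.2]{BLZ}}]\label{thm:input}
Let $L$ be algebraic. The homology $M$ of $\CFL(L)$ has a basis $z(v,m)$, $m\ge h(v)$, of Alexander grading $v$ and Maslov grading $-2m$, with
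$$U_iz(v,m)=z(v+e_i,m+1),\qquad V_iz(v,m)=z(v-e_i,m).$$
The complex $\CFL(L)$ is graded homotopy equivalent to a free resolution of $M$ over $R$.
\end{theorem}

\begin{proposition}\label{prop:koszul}
The part of $\HFL_{A,B}(L,v)$ in Maslov grading $k$ is $\bigoplus_{j-2m=k}H_j(\Ll^m_{A,B}(v)\otimes\BF)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:input} this homology is the Koszul homology of $M$ with respect to the chosen variables. In Alexander grading $v$, the Koszul complex has a basis consisting of the exterior monomials indexed by $(A',B')$, multiplied by $z(v-e_{A'}+e_{B'},m-|A'|)$. This element exists exactly when $\omega(A',B')\le m$, and its Maslov grading is $|A'|+|B'|-2m$. The differential preserves $m$ and is the simplicial boundary.
\end{proof}

\section{The Hilbert function and the resolution graph}\label{s:Hil}

\subsection{The Hilbert function as a minimum}
Write an exceptional divisor as $D=\sum x_\sigma E_\sigma=\sum\nu_pE_p^*$, where $E_p^*$ is the total transform of the curve created by blowing up $p$. Put
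$$\chi(D)=-\tfrac12D\cdot(D+K)=\sum_\sigma\chi_\sigma(x_\sigma)-\sum_{\text{edges }\sigma\tau}x_\sigma x_\tau=\sum_p\binom{\nu_p+1}2 ,$$
where $K$ is the canonical class. Let $I(D)$ be the ideal of functions whose pull-back has divisor at least $D$. If $D$ is antinef, that is, $D\cdot E_\sigma\le0$ for all $\sigma$, then $\dim\Oo/I(D)=\chi(D)$. This is the Hoskin--Deligne formula \cite[\S4.7]{Cas}.

\begin{lemma}\label{lem:min}
One has $h(v)=\min_D\big(\chi(D)+\sum_i(v_i-x_{\sigma(i)})_+\big)$, over all integral $D$.
\end{lemma}

\begin{proof}
If $D\cdot E_\sigma>0$, then $I(D+E_\sigma)=I(D)$ and $\chi(D+E_\sigma)=\chi(D)+1-D\cdot E_\sigma\le\chi(D)$. Such steps never go beyond an antinef divisor above $D$, so they end at an antinef divisor. Hence $\dim\Oo/I(D)\le\chi(D)$ for every $D$. Functions in $I(D)$ have order at least $x_{\sigma(i)}$ on $C_i$. So at most $\sum(v_i-x_{\sigma(i)})_+$ further linear conditions place them in $J(v)$. This proves $\le$.

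For the converse, blow up $N\ge\max v_i$ more points along the strict transform of each $C_i$. Choose local coordinates in which this strict transform is $\{s=0\}$ and $E_{\sigma(i)}$ is $\{t=0\}$. The last new curve defines the monomial valuation with weights $1$ and $N$ on $t$ and $s$. So a function has order at least $v_i$ along it if and only if it has order at least $v_i$ on $C_i$. Therefore $J(v)=I(D')$, where $D'$ is the exceptional part of the divisor of a generic element of $J(v)$. This divisor is antinef.

Let $D$ be the image of $D'$ on the original resolution. Then $v_i\le x_{\sigma(i)}+\sum\nu_p$, summed over the new points on $C_i$. Since $\binom{\nu+1}2\ge\nu_+$, we get $h(v)=\chi(D')\ge\chi(D)+\sum(v_i-x_{\sigma(i)})_+$.
\end{proof}

\subsection{Free points and chains}\label{ss:chains}
Call a centre $p$ of a blow-up {\it free} if it lies on exactly one exceptional curve $E_\tau$. We also regard the origin as a free point, on a generic line $E_\tau$. Let $\ell_p$ be the number of centres over $p$, including $p$, that lie on $E_\tau$.

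Let $\sigma_1$ be the curve created at $p$. The blow-ups of corners between $\sigma_1$ and $\tau$ produce a chain $\sigma_1,\dots,\sigma_s,\tau$; put $\sigma_p=\sigma_s$. These blow-ups are toric. So there are primitive vectors
$$w_0=(1,0),\quad w_1=(1,1),\quad\dots,\quad w_s=(1,\ell_p),\quad w_{s+1}=(0,1)$$
in counterclockwise order, with $\det(w_k,w_{k+1})=1$ and $w_{k-1}+w_{k+1}=c_kw_k$. Here $-c_k$ is the self-intersection of $\sigma_k$ after these blow-ups.

Every other curve over $p$ lies over a free point $p'$ of some $\sigma_k$. The children of $\sigma_k$ in $\Gamma$ are $\sigma_{k-1}$, if $k>1$, and the vertices $\sigma_{p'}$ for the free points $p'$ on $\sigma_k$. Summing over these points,
\begin{equation}\label{eq:selfint}
n_{\sigma_k}=c_k+\sum_{p'}\ell_{p'} .
\end{equation}
For the origin, $s=1$ and $\sigma_p=o$.

\section{Lattice homology}\label{s:lat}

\subsection{The general theory: weighted complexes}
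A {\it weighted complex} $\Cc$ is a bounded complex of free $\BZ$--modules with a homogeneous basis, possibly infinite. Each basis element $c$ has a {\it label} $f_c:\BZ\to\BZ$, and $c'$ may occur in $\partial c$ only if $f_{c'}\le f_c$. Morphisms are chain maps satisfying the same condition. In a tensor product the labels are added.

For $m,m'\in\BZ\cup\{\infty\}$ let $\Cc(x;m,m')$ be spanned by the $c$ with $f_c(x)\le m$ and $f_c(x+1)\le m'$. A morphism is a {\it local equivalence} if it is a quasi-isomorphism on all these subcomplexes. It suffices to check finite $m,m'$. We write $\simeq$ for the equivalence relation generated by local equivalences.

Give $\BR$ the cell structure with vertex set $\BZ$. Let $T\Cc$ be the tensor product of $\Cc$ with its cellular chain complex. The label of $c\otimes x$ is $y\mapsto f_c(x)-xy$. The label of $c\otimes[x,x+1]$ is the maximum of the labels at the two ends.

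Both $\otimes$ and $T$ preserve local equivalences. For $\otimes$, filter by the degree in the other factor. For $T$, note that $T\Cc(y;m,m')$ is the cone of a map
$$\bigoplus_x\Cc(x;g(x),g(x+1))\to\bigoplus_x\Cc(x;g(x),\infty),\qquad g(x)=\min(m+xy,\ m'+x(y+1)).$$

Given an interval $W$ with at least two points, let $\Cc^\flat$ and $\Cc^\sharp$ denote $\Cc$ with the labels $f_c^\flat$ and $f_c^\sharp$, the extrema being taken over $W$.

\begin{lemma}\label{lem:T}
Suppose that $\Cc(x;m,m')$ is acyclic whenever $\{x,x+1\}\not\subset W$.
\begin{itemize}
\item[(a)] If all labels are convex on $W$, and $\Delta f_c\to\pm\infty$ at the infinite ends of $W$, then $T\Cc\simeq\Cc^\flat$.
\item[(b)] If $W$ is finite and all labels are concave on $W$, then $T\Cc\simeq\Cc^\sharp[1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the hypothesis, $T\Cc$ is locally equivalent to the subcomplex given by the cells in the convex hull of $W$. The augmentation maps this subcomplex to $\Cc^\flat$. To see that this is a local equivalence, filter by the degree in $\Cc$ and consider one label $f$. The set $\{x\in W:f(x)\le g(x)\}$ is an interval, since $f-g$ is convex. The functions $f(x)-xy$ and $f(x)-x(y+1)$ have a common minimizer on $W$. So this interval is nonempty exactly when $f^\flat(y)\le m$ and $f^\flat(y+1)\le m'$.

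(b) Now $T\Cc$ is locally equivalent to its quotient by the cells outside the interior of the convex hull of $W$. Multiplication by the fundamental chain maps $\Cc^\sharp[1]$ to this quotient. Again consider one label $f$. The set $\{x\in W:f(x)>g(x)\}$ is a union of two intervals. Each of them, if nonempty, contains a common maximizer of $f(x)-xy$ and $f(x)-x(y+1)$. So the set is an interval.

If it is nonempty, each component of its complement contains exactly one end of $W$, and the relative homology vanishes. It is empty exactly when $f^\sharp(y)\le m$ and $f^\sharp(y+1)\le m'$. In that case the fundamental chain generates the relative homology.
\end{proof}

\subsection{The complexes of blocks}
Let $\Ii$ be a finite list of nonempty intervals. Let $K(f,\Ii)$ be the exterior algebra on generators $z_I$, $I\in\Ii$, with $\partial z_I=1$. The monomial $z_S$ has label $f+\sum_{I\in S}\one_I$. The label of $z_\Ii$ is called the {\it top label}.

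Let $a$ be the largest left endpoint in $\Ii$ and $b$ the smallest right endpoint. Unless $a-1\le x\le b$, some $I$ misses both $x$ and $x+1$, and then $K(f,\Ii)(x;m,m')$ is acyclic. It follows that, for given $a$ and $b$, the class of $K(f,\Ii)$ depends only on the restrictions of $f$ and the $\one_I$ to $[a-1,b+1]$. Indeed, two choices both map by local equivalences to the choice given by their pointwise minima. To a block $(f,\Ii,j)$ we attach $K(f,\Ii)[j]$, with $f$ extended arbitrarily.

\begin{lemma}\label{lem:prod}
The tensor product of the complexes of several blocks is equivalent to the direct sum of the complexes of the blocks in their product.
\end{lemma}

\begin{proof}
Up to a shift, the tensor product is $K(\sum f_k,\bigsqcup\Ii_k)$. It is equivalent to $0$ if $a>b+1$. Otherwise intersect all intervals with $[a-1,b+1]$. Then every remaining interval $I$ contains one of the removed intervals, say $I_0$. The substitutions $z_I\mapsto z_I-z_{I_0}$ and their inverses respect the labels. The new generators are cycles, so the complex splits according to the sublists $S$.
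\end{proof}

Let $Q(f,a)$ be the exterior algebra on two generators, with the same differential and with labels $f$; $f+\one_{\ge a}$, $f+\one_{\le a}$; $f+1$. Then
\begin{equation}\label{eq:Q}
Q(f,a)\simeq K(f,\{[a,a]\}).
\end{equation}
To see this, send both generators to $z_{[a,a]}$. On any pair $\{x,x+1\}$ one of the middle labels equals $f+1$ and cancels the top, while the other equals $f+\one_{[a,a]}$.

We call a block {\it monotone} if it is vertical or of one of the following types:
\begin{itemize}
\item {\it increasing}: $a\le b$, all labels are convex on $W$, and $\Delta f\to\pm\infty$ at infinite ends;
\item {\it horizontal}: single, with $a=b$ and $\beta=\alpha+1$;
\item {\it decreasing}: single, with $W$ finite and $f$ concave on $W$.
\end{itemize}

\begin{lemma}\label{lem:trans}
If a block is monotone, then $T$ of its complex is equivalent to the complex of its transform.
\end{lemma}

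\begin{proof}
Let $f$ be convex on $W$. The minimum of $f(x)-xy$ is attained at $a-1$ if and only if $y\le\alpha$, and at $b+1$ if and only if $y\ge\beta$. Hence
$$(f+\one_{\ge a})^\flat=f^\flat+\one_{>\alpha},\quad(f+\one_{\le b})^\flat=f^\flat+\one_{<\beta},\quad(f+\one_{[a,b]})^\flat=f^\flat+\one_{(\alpha,\beta)}.$$
The top label of a double block is $f+1+\one_{[a,b]}$. An increasing block has $\beta\ge\alpha+2$, and Lemma \ref{lem:T}(a) gives the claim. For a horizontal block, apply Lemma \ref{lem:T}(a) to $Q(f,a)$, whose labels are convex on $W$. The result is the vertical block with endpoints $\alpha+1,\alpha$.

Let $f$ be concave on $W$. The maximum of $f(x)-xy$ is attained at some $x\ge a$ if and only if $y\le\alpha$, and at some $x\le b$ if and only if $y\ge\beta$. For a decreasing block both labels are concave, and $(f+\one_{[a,b]})^\sharp=f^\sharp+\one_{[\beta,\alpha]}$. So Lemma \ref{lem:T}(b) applies. For a vertical block $W$ has two points and $\alpha=\beta$. Lemma \ref{lem:T}(b) gives $Q(f^\sharp,\alpha)[j+1]$, and we use \eqref{eq:Q}.
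\end{proof}

\subsection{Paths}
Call the points of $\BZ+\frac12$ {\it columns} and the points of $(\BZ+\frac12)^2$ {\it pegs}. A {\it path} of a block with $a\le b$ is the graph of a continuous piecewise linear function $\gamma$ on $[a-\frac12,b+\frac12]$ such that
$$|\gamma(x+\tfrac12)-\Delta f(x)|<\tfrac12\ \ (a\le x<b),\qquad\gamma(a-\tfrac12)=\alpha+\tfrac12,\qquad\gamma(b+\tfrac12)=\beta-\tfrac12 .$$
The last two conditions are imposed at finite ends only. The path of a vertical block is the segment between the pegs $(b+\frac12,\alpha\pm\frac12)$. Adding $n\binom x2+cx$ to $f$, with $n,c\in\BZ$, moves paths by the shear
\begin{equation}\label{eq:shear}
(x,y)\mapsto(x,\ y+n(x-\tfrac12)+c).
\end{equation}

If a block has a strictly increasing path, all its labels are convex on $W$. Indeed, $\Delta f$ is then non-decreasing, and it increases strictly at each finite end (by at least $2$ if $a=b$). Likewise a strictly decreasing path makes $f$ concave on $W$.

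\begin{lemma}\label{lem:rot}
Suppose that a block has a path whose slopes are bounded below by a positive number, or is vertical, or is single with a path that is a primitive segment. Then it is monotone, and $(x,y)\mapsto(y,-x)$ takes this path to a path of its transform.
\end{lemma}

\begin{proof}
Monotonicity follows from the preceding remarks. In the increasing case $\Delta f^\flat(y)=-x_0$, where $x_0$ is the common minimizer for $y$ and $y+1$. For $\alpha<y<\beta-1$ we have $\Delta f(x_0-1)\le y<\Delta f(x_0)$. So $\gamma$ takes the value $y+\frac12$ strictly between $x_0-\frac12$ and $x_0+\frac12$, as required. For $y=\alpha$ and $y=\beta-1$ we have $x_0=a$ and $x_0=b$, which gives the end pegs. This also covers the horizontal case.

In the decreasing and vertical cases $\Delta f^\sharp(y)=-x_0$ for the common maximizer $x_0$. For $\beta\le y<\alpha$ we have $\Delta f(x_0-1)>y\ge\Delta f(x_0)$, and the same argument applies. For $y=\beta-1$ and $y=\alpha$ we have $x_0=b+1$ and $x_0=a-1$, which again gives the end pegs.
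\end{proof}

\subsection{The case of plane curves}
Call a block {\it narrow} if it is vertical, or single with $a=b$. Call it {\it admissible} if it is narrow or all its labels are convex on its window. The blocks of arrows are admissible.

\begin{proposition}\label{prop:mono}
For any $A,B,v$, every block to which the transform is applied in \ref{ss:rule} is monotone. For every free point $p$, the blocks of $\Bb_{\sigma_p}$ become admissible after adding $\ell_p\binom x2$ to their functions.
\end{proposition}

\begin{proof}
We use induction on the number of curves over $p$, in the notation of \ref{ss:chains}. Identify the directions in the plane of the blocks at $\sigma_k$ with one fixed $\BR^2$ by
$$z\mapsto\big(\det(z,w_k),\ \det(z,w_{k+1})\big).$$
Then $w_k$ points vertically upwards, and $w_0$ has a positive slope $\kappa_k$. The rotation of Lemma \ref{lem:rot}, followed by the shear \eqref{eq:shear} with $n=c_{k+1}$, takes the $k$-th identification to the $(k+1)$-st. For $k=s$, the rotation followed by the shear with $n=\ell_p$ gives the standard coordinates of $\BR^2$.

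Call a block at $\sigma_k$ {\it good} if it satisfies one of the following conditions.
\begin{itemize}
\item[(P)] It has a path with all slopes greater than $\kappa_k$. Equivalently, the directions of the path lie in the open cone spanned by $w_0$ and $w_k$.
\item[(S)] It is vertical, or it is single and has as a path a primitive segment $\pm z$, where $z$ lies in the closed first quadrant and $\det(z,w_l)=\pm1$ for some $1\le l\le k$.
\end{itemize}
We show by induction on $k$ that all blocks in the products at $\sigma_k$ are good. This proves the proposition. Good blocks are monotone by Lemma \ref{lem:rot}. After the last step, their paths in standard coordinates are strictly increasing or are horizontal or vertical unit segments, so the blocks are admissible.

\smallskip
{\it The factors.} Use \eqref{eq:selfint} to distribute $\chi_{\sigma_k}$ among the factors of a product at $\sigma_k$. Add $\ell_{p'}\binom x2$ to the block coming from $\sigma_{p'}$. These blocks and the blocks of the arrows are the {\it side factors}. They are admissible by the outer induction.

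The remaining factor $G$ is a block of $\Bb_{\sigma_{k-1}}$ with $c_k\binom x2+x$ added. For $k=1$ it is the plain block $c_1\binom x2+x$. We claim that $G$ is good. For $k=1$ it has a straight path of slope $c_1=\kappa_1$, and adding a small bounded strictly increasing function gives (P). For $k>1$ we use Lemma \ref{lem:rot}. Condition (P) persists because the cone grows with $k$. Condition (S) persists too: a vertical block at $\sigma_{k-1}$ becomes single with $z=w_{k-1}$, and $\det(w_{k-1},w_k)=1$.

\smallskip
{\it Narrow factors.} If some factor is narrow, so is every block of the product. A single narrow block has as a path a segment $z$ with $\det(z,w_k)=\pm1$. Both coordinates of $w_k$ are positive, so $z$ or $-z$ lies in the closed first quadrant. Thus narrow blocks satisfy (S).

From now on, no factor is narrow, and $G'$ is a block of the product with endpoints $a\le b$ and function $f'$. Let $\gamma$ be a path of $G$ as in (P) or (S), and let $\bar f$ be the top label of $G$. The sum $g$ of the top labels of the side factors is convex on $[a-1,b+1]$.

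Define a path $\gamma'$ of $G'$, linear between columns, by
$$\gamma'(x+\tfrac12)=\gamma(x+\tfrac12)+\Delta g(x)\qquad(a\le x<b)$$
and by its end pegs. If $a$ is finite, the sublist $S$ defining $G'$ omits an interval beginning at $a$. Hence $\Delta f'(a-1)\le\Delta\bar f(a-1)+\Delta g(a-1)-1$. Since $\gamma(a-\frac12)\ge\Delta\bar f(a-1)-\frac12$, we get $\gamma'(a-\frac12)\le\gamma(a-\frac12)+\Delta g(a-1)$. The reverse inequality holds at the right end, by symmetry. As $\Delta g$ is non-decreasing,
\begin{equation}\label{eq:steeper}
\gamma'(t')-\gamma'(t)\ge\gamma(t')-\gamma(t)\qquad\text{for all columns }t<t'\text{ of }G'.
\end{equation}
So if $G$ satisfies (P), then $G'$ does too.

\smallskip
{\it Straight factors.} It remains to treat a block $G$ as in (S) whose segment has slope $\kappa'\le\kappa_k$. Let $\lambda$ be its horizontal length. Since $G$ is not narrow, $l<k$. So $w_l$ has a slope $\kappa''>\kappa_k$.

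If $\gamma'$ is straight of slope $\kappa'$, it has length $\lambda$, because $z$ is primitive. Then $G'$ has the same endpoints as $G$, so it is single and satisfies (S).

Suppose that this is not the case. For a column $t$ of $G'$ let $y^-(t)\le y^+(t)$ be the infimum and supremum of the values allowed for a path at $t$. They are half-integers, equal at the two ends. For $t<t'$ consider the integral vector
$$(t'-t,\ y^+(t')-y^-(t)).$$
By \eqref{eq:steeper} its slope is at least $\kappa'$. Equality would force $t,t'$ to be the two ends and $\gamma'$ to be straight of slope $\kappa'$. So the slope exceeds $\kappa'$.

The primitive vectors of slopes $\kappa'$ and $\kappa''$ form a basis of $\BZ^2$. So an integral vector with slope strictly between $\kappa'$ and $\kappa''$ has horizontal length greater than $\lambda$. But $t'-t\le\lambda$. Hence our vector has slope at least $\kappa''$, and
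$$y^+(t')-y^-(t)>\kappa_k(t'-t)\qquad\text{for all }t<t'.$$
At every column $t'$ except the last, take the value
$$\max_{t\le t'}\big(y^-(t)+\kappa_k(t'-t)\big)+\varepsilon\,(t'-a+\tfrac12),$$
and at the last column take the end peg. For small $\varepsilon>0$ this defines a path of $G'$ with all slopes greater than $\kappa_k$. So $G'$ satisfies (P).
\end{proof}

\subsection{Proof of Theorem \ref{thm:basis}}
The lists are well defined by Proposition \ref{prop:mono}. To the $i$-th arrow attach the exterior algebra on the copies of $i$ in $A\sqcup B$. Label the monomial $(A',B')$ by $(v'_i-x)_++|A'|$, where $v'=v-e_{A'}+e_{B'}$. With $\psi=(v_i-x)_+$, the possible labels are
$$\psi,\qquad\psi+\one_{\ge v_i},\qquad\psi+\one_{\le v_i},\qquad\psi+1 .$$
By \eqref{eq:Q}, this complex is equivalent to the complex of the block of the arrow.

Define weighted complexes recursively. Let $\Cc_\sigma$ be the tensor product of $K(\chi_\sigma,\emptyset)$, the complexes of the arrows at $\sigma$, and the complexes $\Dd_{\sigma'}$ of the children. Put $\Dd_\sigma=\Cc_\sigma^\flat$, with $W=\BZ$.

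A basis element of $\Cc_\sigma$ is a pair $(A',B')$ of sets of arrows in the subtree of $\sigma$. Its label is $|A'|$ plus the function of the plain block at $\sigma$, before the transform, for the data $(\emptyset,\emptyset,v-e_{A'}+e_{B'})$. That block is increasing by Proposition \ref{prop:mono}. So $\Dd_\sigma$ is defined, and $\Dd_\sigma\simeq T\Cc_\sigma$ by Lemma \ref{lem:T}(a). By induction, using Lemmas \ref{lem:prod} and \ref{lem:trans} and Proposition \ref{prop:mono},
$$\Dd_\sigma\simeq\bigoplus_{(f,\Ii,j)\in\Bb_\sigma}K(f,\Ii)[j].$$

By Lemma \ref{lem:min}, the label of $(A',B')$ in $\Dd_o$ takes the value $\omega(A',B')$ at $0$. Thus $\Ll^m_{A,B}(v)=\Dd_o(0;m,\infty)$. As $A\cup B\ne\emptyset$, no block of $\Bb_o$ is plain. The complex $K(f,\Ii)(0;m,\infty)$ is acyclic unless $a\le0\le b$. In that case it has homology $\BZ$ in degree $0$ for $m=f(0)$. For a double block it also has homology $\BZ$ in degree $1$ for $m=f(0)+1$. There is no other homology. \qed

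\begin{remark}\label{rem:nonplanar}
Freeness fails for non-planar curves, although their Hilbert functions have the same matroid properties. Let $\Sigma$ be a finite simplicial complex, and let $K_0$ be the disjoint union of its sets of vertices and facets. Take a matrix $\varphi$ with $\varphi_{ji}=0$ exactly when $i$ is a vertex of the facet $j$. Consider the local ring
$$\BC+\{t^2c+t^3\varphi(c):c\in\BC^r\}+t^4\BC\{t\}^r\ \subset\ \BC\{t\}^r .$$
At $v=3e$, the number $\omega(A',B')-h(v)$ is $|A'\cap B'|$ plus the rank of the submatrix with rows $B'\setminus A'$ and columns $A'\setminus B'$.

In $\Ll^{h(v)}_{K_0,K_0}(v)$, the pairs with $A'$ or $B'$ empty span a subcomplex with homology $\BZ$ in degree $1$. The quotient is the cellular complex, shifted by $2$, of a union of products of simplices. This union projects onto $\Sigma$ with simplices as fibres. So $\HL_{K_0,K_0}^{j+2,h(v)}(v)\cong H_j(\Sigma)$ for $j\ge1$, and arbitrary torsion occurs.
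\end{remark}

\section{Real blow-ups of hyperplane arrangements}\label{s:arr}

In this section we prove Theorem \ref{thm:geom}.

\subsection{A spectral sequence}
Consider triples $(\xi,\eta,\theta)\in\BC^3$ with $|\theta|\le1$, with the diagonal action of $S^1$. Define closed sets
\begin{align*}
N_{10}&=\{\xi=0\}\cup\{|\theta|=1,\ \xi\in\BR_{>0}\theta\},\\
N_{11}&=\{\xi=\eta=0\}\cup\{\xi=0,\ |\theta|=1,\ \eta\in\BR_{>0}\theta\},
\end{align*}
and put $N_{0t}=N_{1t}\cap\{|\theta|<1\}$. Extension by zero and restriction give a commutative square of constant sheaves $\BZ_{N_{st}}$. Place $\BZ_{N_{st}}$ in degree $s+t$. The total complex is quasi-isomorphic to $\BZ_N[-1]$, where
$$N=(N_{10}\setminus N_{11})\cap\{|\theta|=1\}.$$
This is the condition imposed on $(\xi_i,\eta_i,\theta_i)$ for $i\in A$. For $i\notin A$ we use instead the complex $\BZ_\BC\to\BZ_{\{0\}}$ in the coordinate $\eta_i$.

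The sets $N_{10}$ and $N_{11}$ map properly, with contractible fibres, onto $\BC^2$ and $\{\xi=0\}$. The sets $N_{00}$ and $N_{01}$ are the products of $\{\xi=0\}$ and $\{0\}$ with an open disc.

Take the product of these complexes over all $i$, restrict it to $\Jj$, and take $S^1$--equivariant cohomology with compact supports. The action on $\widetilde Y$ is free, with quotient $Y_A(v)\times\BR$. We get a spectral sequence converging to $H_c^{*-|A|-1}(Y_A(v))$. Its $E_1$ page has one summand for each $A'\subset A$ and $B'\subset K_0$, in column $|A'|+|B'|$, namely
$$H^*_{c,S^1}\big(J(v-e_{A'}+e_{B'})/J(v+e)\times\BC^{A\setminus A'}\big).$$
This is a free module of rank one over $H^*(\BC\BP^\infty)$. Its generator is the Thom class, of degree $2(c-\omega(A',B'))$, where $c=h(v+e)+|A|$.

The components of $d_1$ are restrictions and Gysin maps. Each is, up to sign, an isomorphism or multiplication by the Euler class of $\BC$. So the row of degree $2(c-1-m)$ is the cochain complex spanned by the pairs with $\omega>m$. The signs can be normalized to the simplicial ones, since the squares of the cube anticommute.

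The complex spanned by all pairs is acyclic. Hence, by Theorem \ref{thm:basis}, the entry $E_2^{j+1,\,2(c-1-m)}$ is free and dual to $\HL^{j,m}_{A,K_0}(v)$. It contributes to $H_c^*(Y_A(v))$ in degree $j-2m+2h(v+e)+|A|-2$. It remains to show that $d_k=0$ for $k\ge2$. Since $E_2$ is free, it suffices to do so over $\BQ$.

\subsection{Degeneration}
We use Saito's mixed Hodge modules \cite{Sai}. In any fixed range of degrees, equivariant cohomology is computed on the associated bundles over $\BC\BP^M$ with $M$ large. Let $\BE$ be the total space of the rank two bundle associated with $(\xi,\eta)$, and let $n=\dim\BE$.

Let $\Theta$ be the direct image with proper supports of $\BQ_N[n]$ on $\BE$. The square above filters it with quotients
$$\BQ_{\{\xi=0\}}[n-1],\qquad\BQ_\BE[n]\oplus\BQ_{\{\xi=\eta=0\}}[n-2],\qquad\BQ_{\{\xi=0\}}[n-1].$$
So $\Theta$ is a filtered perverse sheaf. Away from the zero section it is a pull-back of Beilinson's maximal extension \cite{Bei}. The two rows of the square give an exact sequence
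$$0\to R\iota'_*\BQ[n-1]\to\Theta\to R\iota_*\BQ[n]\to0,$$
where $\iota$ and $\iota'$ are the inclusions of $\{\xi\ne0\}$ and $\{\xi=0,\eta\ne0\}$ in $\BE$.

By adjunction, the extension class $R\iota_*\BQ\to R\iota'_*\BQ$ is determined by its restriction to the complement of the zero section. There everything is pulled back from $\BP^1$ by the smooth map $\xi/\eta$. On $\BP^1$, the class is given by the projection of the stalk $\BQ\oplus\BQ[-1]$ at $0$ onto its first summand. This projection is unique. It lifts to the derived category of mixed Hodge structures, where the stalk is $\BQ\oplus\BQ(-1)[-1]$.

Hence the exact sequence lifts to mixed Hodge modules. The first step of the filtration is the submodule $\BQ_{\{\xi=0\}}[n-1]$ of $R\iota'_*\BQ[n-1]$. The second is the kernel of the map to the quotient $\BQ_{\{\xi=0\}}(-1)[n-1]$ of $R\iota_*\BQ[n]$. So the filtration is by mixed Hodge submodules, with a Tate twist $(-1)$ for each open disc. The complex used for $i\notin A$ also comes from a filtered mixed Hodge module, namely the extension by zero from $\{\eta\ne0\}$.

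External products, pull-backs and cohomology with compact supports are defined for mixed Hodge modules. So our spectral sequence is one of mixed Hodge structures. Its $E_1$ terms are Tate twists of the compactly supported cohomology of vector bundles over $\BC\BP^M$. The row of degree $q$ is therefore pure of weight $q$. For $k\ge2$ the differential $d_k$ changes the row, so it vanishes. This proves Theorem \ref{thm:geom}. \qed

\section{Heegaard Floer link homology for algebraic links}\label{s:alg}

Parts (a) and (b) of Theorem \ref{thm:main} follow from Proposition \ref{prop:koszul} and Theorems \ref{thm:basis} and \ref{thm:geom}, since all the groups are free. We now prove part (c).

\subsection{The upper bound}
The increment $h(u+e_i)-h(u)=\dim J(u)/J(u+e_i)$ is $0$ or $1$. It is non-increasing in $u_k$ for $k\ne i$, because $J(u+e_k)/J(u+e_k+e_i)$ embeds in $J(u)/J(u+e_i)$. After translating $v$ to $0$, the bound is a case of the following lemma.

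\begin{lemma}
Let $h:\{-1,0,1\}^r\to\BZ$ have these two properties, and let $d=h(e)-h(-e)$. Then the homology of $\bigoplus_m\Ll^m_{K_0,K_0}(0)\otimes\BF$ has dimension at most $\binom{2r-2}{d-1}$.
\end{lemma}

\begin{proof}
Let $r=1$. Up to a constant, the four weights are $0,0,0,1$ or $0,1,1,1$ if $d=1$, and $0,0,1,1$ if $d=0$ or $2$. The dimension is $1$ in the first case and $0$ in the second.

Let $r>1$. Put $h_c=h(\,\cdot\,,c)$ for $c=-1,0,1$, and let $d_c$ be the corresponding value of $d$. The functions $\delta^-=h_0-h_{-1}$ and $\delta^+=h_1-h_0$ are non-increasing, with values in $\{0,1\}$. With $e'=e_1+\dots+e_{r-1}$,
\begin{gather*}
d_{-1}=d-\delta^-(e')-\delta^+(e'),\qquad d_0=d-\delta^-(-e')-\delta^+(e'),\\
d_1=d-\delta^-(-e')-\delta^+(-e').
\end{gather*}
Sort the pairs $(A',B')$ by whether $r$ lies in both sets, in $A'$ only, in $B'$ only, or in neither. This presents the complex as a square of the complexes of $h_0,h_{-1},h_1,h_0$, up to shifts.

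If $\delta^-$ is constant, one edge of the square is an isomorphism, and $h_{-1}$ cancels a copy of $h_0$. If $\delta^+$ is constant, $h_1$ cancels a copy of $h_0$. The values of $d$ for the surviving complexes are as follows.
\begin{itemize}
\item If neither function is constant, they are $d,\ d-1,\ d-1,\ d-2$.
\item If exactly one is constant, with value $\delta$, they are $d-\delta$ and $d-\delta-1$.
\item If both are constant and different, they are $d-1,\ d-1$.
\item If both are constant and equal, two opposite edges are isomorphisms and nothing survives.
\end{itemize}
By induction the dimension is in every case at most
$$\binom{2r-4}{d-1}+2\binom{2r-4}{d-2}+\binom{2r-4}{d-3}=\binom{2r-2}{d-1}.\qedhere$$
\end{proof}

\subsection{Sharpness}
Let $C$ be the union of the cusps $(y-\lambda_ix)^2=x^3$, with distinct $\lambda_i$. Apply Lemma \ref{lem:min} in the coordinates $\nu_p$. We have $x_{\sigma(i)}=2\nu+\nu'_i+\nu''_i$, where $\nu$ belongs to the origin. Since $\binom{n+1}2\ge n_+$, the minimum is attained with $\nu_i'=\nu_i''=0$, so
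$$h(v)=\min_{\nu\in\BZ}\Big(\binom{\nu+1}2+\sum_i(v_i-2\nu)_+\Big).$$
Let $v=(2d-1)e$ with $1\le d\le2r-1$. For the points $v-e_{A'}+e_{B'}$, the expression is minimal at $\nu=d-1$ or $\nu=d$. This gives
$$\omega(A',B')=\binom d2+\min\big(r+|B'|,\ d+|A'|\big).$$
In particular $h(v+e)-h(v-e)=d$.

Put $n=m-\binom d2-r$. Then $\Ll^m$ is the sum of the acyclic subcomplexes $\{|B'|\le n\}$ and $\{|A'|\le n+r-d\}$. Their intersection is a tensor product of two truncated simplicial complexes. Its homology has rank $\binom{r-1}n\binom{r-1}{n+r-d}$. By the Mayer--Vietoris sequence,
$$\rank\hHFL(L,v)=\sum_n\binom{r-1}{n}\binom{r-1}{d-1-n}=\binom{2r-2}{d-1}.$$
This completes the proof of Theorem \ref{thm:main}. \qed

\section{Examples}\label{s:ex}

In this section $A=B=K_0$. We describe the function of a block by its values on the window.

\subsection{The ordinary multiple point}
Let $C$ consist of $r$ lines, and let $v=ke$ with $0\le2k\le r-1$. The graph has one vertex. For $0\le s\le r-1$ the product contains $\binom{r-1}s$ single blocks with interval $[k,k]$, degree $s$ and values
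$$\textstyle\binom k2+r,\qquad\binom{k+1}2+s,\qquad\binom{k+2}2 .$$
Here $\alpha=k+s-r$ and $\beta=k+1-s$. The transform contains $0$ when $\alpha<0<\beta$ or $\beta\le0\le\alpha$. Hence
$$P(q,u)=q^{\binom{k+1}2}\Big(\sum_{s\le k}\binom{r-1}s(qu)^s+u\sum_{s\ge r-k}\binom{r-1}s(qu)^s\Big).$$
This agrees with the formula for $T(r,r)$ conjectured in \cite{Lic} and proved in \cite[Theorem 4]{GH}.

\subsection{Three lines and an $A_6$ branch}\label{ss:cancel}
Counting generators in $\Ll^m$ shows that $P(q,-1)$ is the coefficient of $t^v$ in the reduced motivic Poincar\'e series $\mathcal P(t;q)\prod_i(1-qt_i)$ of \cite{Gor}. For $\HFL^-$, terms of opposite sign never have the same power of $q$ \cite{GN}. For $\hHFL$ they can.

Take three lines and a branch $y^2=x^7$, with four distinct tangents, and let $v=(2,2,2,6)$. The graph is a chain $o,\sigma_2,\sigma_3,\sigma_5,\sigma_4$ with $n_\sigma=2,2,3,1,2$. The lines meet $o$, and the fourth branch meets $\sigma_5$. Below the root, each list has one block, of degree $0$:
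$$\begin{array}{c|c|c}
\text{vertex}&\text{interval}&\text{function}\\\hline
\sigma_4&\text{(plain)}&-\lfloor y^2/4\rfloor\\
\sigma_5&[3,3]&0,\,-6,\,-12\\
\sigma_3&[2,3]&3,\,0,\,-3,\,-6\\
\sigma_2&[1,3]&4,\,2,\,0,\,-3,\,-6
\end{array}$$
The product at $o$ consists of single blocks with interval $[2,2]$, values $(6+t,\,4+s+t,\,6+t)$ and degree $s+t$. Here $t\in\{0,1\}$, and $s\in\{0,1,2\}$ occurs $\binom2s$ times. The blocks with $s=2$ are decreasing and the others are increasing. All their transforms contain $0$. Thus
$$P(q,u)=(1+qu)(q^4+2q^5u+q^6u^3),\qquad\hHFL(L,v)\cong\BF_{(-8)}\oplus\BF^4_{(-9)}\oplus\BF^3_{(-10)}.$$
The rank is $8$. The motivic coefficient is $P(q,-1)=q^4-3q^5+q^6+q^7$, which accounts for only six generators.

\end{document}
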